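\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\K}{\mathbf{k}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Gm}{\mathbf{G_m}}
\newcommand{\Ga}{\mathbf{G_a}}
\DeclareMathOperator{\Ru}{R_u}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{Minimal faithful representations of reductive linear differential algebraic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

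\begin{abstract}
The Zariski closure of a linear differential algebraic group (LDAG) depends on the representation in which it is taken. Minchenko and Ovchinnikov showed that, for a reductive LDAG, every faithful representation of minimal dimension is completely reducible, and that the resulting closures are reductive and pairwise isomorphic. We give a short proof of this theorem. Its main step is a formula for an invariant complement to an irreducible submodule $U\subset V$: take the vectors fixed by the kernel of the action on $V/U$. The proof needs neither Cassidy's classification of semisimple LDAGs, nor the structure theory of reductive algebraic groups, nor Tannakian categories.
\end{abstract}
\end{frontmatter}

\section{Introduction}
In this paper, we give an elementary proof of the theorem of Minchenko and Ovchinnikov on Zariski closures of reductive linear differential algebraic groups (LDAGs) \cite[Theorem~4.7]{MO}. These are groups of matrices given by polynomial differential equations \cite{Cassidy} that have no nontrivial normal unipotent differential algebraic subgroups.

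The theorem states that a faithful representation of minimal dimension of such a group is completely reducible, that the Zariski closure of its image is reductive, and that this closure is the same, up to isomorphism, for all such representations (see Theorem~\ref{main}). Minimality cannot be omitted: the multiplicative group $\Gm$ has a faithful two-dimensional differential representation with closure $\Gm\times\Ga$ \cite[Example~3.4]{MO}. The theorem and its companion results are used in algorithms for Galois groups of linear differential equations with parameters \cite{MOS,HMO}.

The difficult assertion is complete reducibility, and the only earlier proof of it known to us is the original one. That proof first finds a Zariski dense subgroup $G_0$ of constant matrices in an isomorphic copy of the group. This requires Cassidy's description of the dense subgroups of tori and semisimple groups \cite{Cassidy,CassidyClassification}, as well as $\mathbb Q$-forms of reductive groups. The structure theory of reductive groups then gives $G_0=AB$, where $A$ is the kernel of the action on a submodule and $B$ is the centralizer of $A$. Finally, two spaces of homomorphisms are shown to vanish, so that a $G_0$-invariant complement is invariant under the whole group.

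We keep from \cite{MO} the idea of using two commuting normal subgroups, but we let $B$ be \emph{the kernel of the action on the quotient}. If the submodule is irreducible, then the vectors fixed by $B$ already form a complement (see Lemma~\ref{split}). The verification is a one-line commutator computation, a module form of the three subgroups lemma. It replaces all of the steps listed above.

The remaining ingredients are known, and we include their proofs. Completely reducible representations extend to Zariski closures; this was shown by a Tannakian argument in \cite[Theorem~3.3]{MO} and by filtering the coordinate ring in \cite[Section~3.1]{MOS}. We read it off from the block triangular shape of the prolongations of \cite{Ovch} (see Proposition~\ref{extension}), in the spirit of the jet-space approach of \cite{Buium}. Passing to the sum of the composition factors, as we do in Lemma~\ref{kernels}, is a standard device; for finite groups, see \cite[Proposition~1]{Collins} and \cite{Loetscher}. By itself, it only shows that \emph{some} faithful representation of minimal dimension is completely reducible. Once complete reducibility is known, we deduce the assertions about the closure as in \cite{MO}.

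Section~\ref{Basics} fixes the terminology and lists the general facts that we quote. Section~\ref{Extending} treats the extension of representations and extracts the one consequence of reductivity that we need. The complement is constructed, and the theorem is proved, in Section~\ref{Main}.

\section{Basic definitions}\label{Basics}
Let $\K$ be a field of characteristic zero with commuting derivations $\partial_1,\ldots,\partial_m$, and let $\U\supset\K$ be a differentially closed field. The case $\K=\U$ is allowed. A bar over a set of matrices denotes its Zariski closure in the general linear group.

\begin{definition}
An \emph{LDAG} is a subgroup $G\subset\GL_n(\U)$ cut out by differential polynomial equations over $\K$. It need not be connected. A subgroup of $G$ is \emph{closed} if it is itself an LDAG. We write $\K\{G\}$ for the $\K$-algebra of functions on $G$ generated by the matrix entries, their derivatives of all orders, and $1/\det$.
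\end{definition}

In particular, linear algebraic groups defined over $\K$ are LDAGs.

\begin{definition}
A \emph{representation} of $G$ is a homomorphism $\rho\colon G\to\GL(V)$, where $V=\U^d$, whose matrix entries lie in $\K\{G\}$. We then call $V$ a \emph{$G$-module}. Its \emph{submodules} are the $G$-invariant subspaces defined over $\K$. We put
$$
K(V)=\ker\rho,
$$
which is a closed normal subgroup of $G$. The module is \emph{faithful} if $K(V)=\{e\}$. It is \emph{completely reducible} if it is a direct sum of irreducible submodules or, equivalently, if every submodule is a direct summand.
\end{definition}

\begin{definition}
A subgroup of $\GL_n(\U)$ is \emph{unipotent} if it is upper unitriangular in some basis. An LDAG $G\subset\GL_n(\U)$ is \emph{reductive} if $\{e\}$ is its only normal unipotent differential algebraic subgroup.
\end{definition}

The proof of Theorem~\ref{main} quotes only the following general facts.

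\begin{enumerate}
\item[(A)] A faithful representation $\rho$ is an isomorphism of LDAGs onto its image \cite[Propositions~7 and~8]{Cassidy}, \cite{CassidyRep}. That is, $\K\{G\}$ is generated by the entries of $\rho$, their derivatives, and $1/\det\rho$.\footnote{This follows from the corresponding fact for affine group schemes. Let $R\subset\K\{G\}$ be the Hopf subalgebra so generated. The kernel of $\Spec\K\{G\}\to\Spec R$ is defined by the differential ideal generated by the entries of $\rho-1$. This ideal is radical by Cartier's theorem \cite[Section~11.4]{Waterhouse}, and its only zero in $G$ is $e$. By the differential Nullstellensatz, the kernel is trivial. Hence, the morphism is a closed embedding \cite[Section~15.3]{Waterhouse}, and $R=\K\{G\}$.}

\item[(B)] A group of unipotent matrices acting on a nonzero space fixes a nonzero vector (Kolchin's theorem). A homomorphism $\pi$ of linear algebraic groups takes unipotent elements to unipotent elements and has closed image. In characteristic zero, this image is the quotient by $\ker\pi$, and the unipotent radical $\Ru(H)$ of a group $H$ defined over $\K$ is defined over $\K$. See \cite{Borel}.

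\item[(C)] For every representation $\rho\colon G\to\GL(V)$, the group $\overline{\rho(G)}$ and the space $V^G$ of fixed vectors are defined over $\K$.\footnote{There is nothing to check if $\K=\U$. In general, $\U\otimes_{\K}\K\{G\}$ is reduced because the characteristic is zero, so it equals $\U\{G\}$ by the differential Nullstellensatz. The ideal of $\overline{\rho(G)}$ and the space $V^G$ are therefore kernels of linear maps defined over $\K$, namely, $f\mapsto f\circ\rho$ and $v\mapsto(g\mapsto gv-v)$.} Consequently, $V^N$ is a submodule of $V$ for every closed normal subgroup $N\subset G$.
\end{enumerate}

Note also that a group of matrices and its Zariski closure have the same invariant subspaces, since the stabilizer of a subspace is Zariski closed.

\section{Completely reducible representations}\label{Extending}

\subsection{Extension to the Zariski closure}

\begin{lemma}\label{trivial}
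If a closed normal subgroup $N$ of an LDAG $G$ acts by unipotent matrices on a completely reducible $G$-module $W$, then it acts trivially.
\end{lemma}
\begin{proof}
A submodule complementary to $W^N$ contains no nonzero vector fixed by $N$. By Kolchin's theorem, it is zero.
\end{proof}

\begin{proposition}\label{extension}
Let $\rho\colon G\to\GL(V)$ be a faithful representation of an LDAG, and let $\tau\colon G\to\GL(W)$ be a completely reducible one. Then $\tau=\bar\tau\circ\rho$ for a homomorphism of algebraic groups
$$
\bar\tau\colon\overline{\rho(G)}\to\GL(W)
$$
defined over $\K$.
\end{proposition}
\begin{proof}
By (A), the entries of $\tau$ are polynomials over $\K$ in $1/\det\rho$ and in the entries of $\rho$ and their derivatives up to some order $s$. By the Leibniz rule, the prolongation
$$
F_i(\rho)=\begin{pmatrix}\rho&\partial_i\rho\\0&\rho\end{pmatrix}
$$
is again a representation. Put $\sigma=F_1^s\cdots F_m^s(\rho)$ and $\Gamma=\overline{\sigma(G)}$. The matrix $\sigma$ is block upper triangular, all of its diagonal blocks equal $\rho$, and every derivative of $\rho$ of order at most $s$ is one of its blocks. Hence, the elements of $\Gamma$ are also block upper triangular with equal diagonal blocks. Taking this block gives a surjective homomorphism
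$$
\pi\colon\Gamma\to\overline{\rho(G)}
$$
with unipotent kernel.

By the choice of $s$, we have $\tau=f\circ\sigma$ for a regular map $f\colon\Gamma\to\End(W)$ defined over $\K$. We have $f(1)=1$, and the identity $f(xy)=f(x)f(y)$ extends from $\sigma(G)$ to $\Gamma$ by density. So, $f$ is an algebraic representation of $\Gamma$. It has the same invariant subspaces as $\tau$ and is therefore completely reducible. By Lemma~\ref{trivial}, $f$ is trivial on $\ker\pi$. Thus, $f=\bar\tau\circ\pi$ for a homomorphism $\bar\tau$ defined over $\K$, and $\tau=\bar\tau\circ\pi\circ\sigma=\bar\tau\circ\rho$.
\end{proof}

\subsection{Faithful modules of reductive LDAGs}
Reductivity enters the proof only through the next statement.

\begin{lemma}\label{kernels}
Let $G\subset\GL_n(\U)$ be a reductive LDAG and $\rho\colon G\to\GL(V)$ a faithful representation. Then, for every submodule $X\subset V$,
$$
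K(X)\cap K(V/X)=\{e\}.
$$
\end{lemma}
\begin{proof}
The intersection $N$ is closed and normal, and $(\rho(g)-1)^2=0$ for $g\in N$. Let $\tau$ be the representation of $G$ on the direct sum of the composition factors of $\U^n$. Its kernel is a closed normal unipotent subgroup of $G$, so $\tau$ is faithful. By Proposition~\ref{extension}, the group $\tau(N)=\bar\tau(\rho(N))$ consists of unipotent matrices. By Lemma~\ref{trivial}, it is trivial. Hence, $N=\{e\}$.
\end{proof}

\section{Main result}\label{Main}

\subsection{Preparation}

\begin{lemma}\label{split}
Let $G$ be a reductive LDAG, and let $V$ be a faithful $G$-module none of whose proper submodules or proper quotients is faithful. Then, for every irreducible submodule $U\subset V$,
$$
V=U\oplus V^B,\quad\text{where } B=K(V/U).
$$
\end{lemma}
\begin{proof}
Put $A=K(U)$. We have $A\cap B=\{e\}$ by Lemma~\ref{kernels}, and $B\ne\{e\}$ because $V/U$ is not faithful. Hence, $B$ acts nontrivially on $U$. Since $U$ is irreducible and $V^B$ is a submodule,
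$$
U\cap V^B=0.
$$
The normal subgroups $A$ and $B$ intersect trivially, so they commute. Therefore, for all $a\in A$ and $b\in B$,
$$
(b-1)(a-1)V=(a-1)(b-1)V\subset(a-1)U=0.
$$
This says that $(a-1)V\subset V^B$ for all $a\in A$, that is, $A\subset K\big(V/V^B\big)$. Applying Lemma~\ref{kernels} to $X=V^B$, we obtain
$$
K\big(U\oplus V^B\big)=A\cap K\big(V^B\big)\subset K\big(V/V^B\big)\cap K\big(V^B\big)=\{e\}.
$$
Thus, the submodule $U\oplus V^B$ is faithful, and so it is all of $V$.
\end{proof}

\subsection{The theorem and its consequences}

\begin{theorem}[{\cite[Theorem~4.7]{MO}}]\label{main}
Suppose that $\rho\colon G\to\GL(V)$ has the least dimension among the faithful representations of a reductive LDAG $G$, and put $H=\overline{\rho(G)}$. Then:
\begin{enumerate}
\item[(1)] $V$ is a completely reducible $G$-module;
\item[(2)] the linear algebraic group $H$ is reductive;
\item[(3)] for any other faithful representation $\rho'$ of the least dimension, the algebraic groups $H$ and $H'=\overline{\rho'(G)}$ are isomorphic over $\K$.
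\end{enumerate}
\end{theorem}
\begin{proof}
(1) Write $V=S\oplus T$, where $S$ and $T$ are submodules and $S$ is completely reducible of the largest possible dimension. If $T\ne0$, choose an irreducible submodule $U\subset T$. Since $\dim V$ is minimal, Lemma~\ref{split} applies and gives $V=U\oplus V^B$. Hence,
$$
V=(S\oplus U)\oplus\big(T\cap V^B\big),
$$
contrary to the choice of $S$. So, $V=S$.

(2) By (1), the faithful $H$-module $V$ is completely reducible. Lemma~\ref{trivial} now gives $\Ru(H)=\{e\}$.

(3) Both $\rho$ and $\rho'$ are faithful and, by (1), completely reducible. Proposition~\ref{extension} gives algebraic homomorphisms $\alpha$ on $H$ and $\beta$ on $H'$, defined over $\K$, such that
$$
\alpha\circ\rho=\rho'\quad\text{and}\quad\beta\circ\rho'=\rho.
$$
By continuity, $\alpha(H)\subset H'$ and $\beta(H')\subset H$. The maps $\beta\circ\alpha$ and $\alpha\circ\beta$ are the identity on the dense subgroups $\rho(G)$ and $\rho'(G)$, respectively. Hence, $\alpha$ and $\beta$ are mutually inverse.
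\end{proof}

We also recover the characterization of reductive LDAGs given in \cite{MO}.

\begin{corollary}
Let $\rho$ be a faithful representation of minimal dimension of an arbitrary LDAG $G$. Then $G$ is reductive if and only if $\overline{\rho(G)}$ is reductive.
\end{corollary}
\begin{proof}
One implication is Theorem~\ref{main}(2). For the other, which does not use minimality, we may take $\K=\U$. If $\overline{\rho(G)}$ is reductive, then $\rho$ is completely reducible, as the characteristic is zero \cite{Mostow}. By Proposition~\ref{extension}, applied to the inclusion $G\subset\GL_n(\U)$, the representation $\rho$ extends algebraically to $\overline G$. So, a closed normal unipotent subgroup $N\subset G$ acts through $\rho$ by unipotent matrices, and $N=\{e\}$ by Lemma~\ref{trivial}.
\end{proof}

\begin{remark}
The argument in \cite{MO} passes to the identity component $G^\circ$ and then uses minimality of the dimension. This step calls for additional justification, because minimality is not inherited by $G^\circ$. For example, the normalizer of the diagonal torus in $\SL_2(\U)$ is noncommutative, so its natural representation has minimal dimension, whereas its identity component is $\Gm$. The proof above makes no reduction to the connected case.
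\end{remark}

\begin{remark}
Minimality of the dimension was used only to verify the hypothesis of Lemma~\ref{split}. Thus, Theorem~\ref{main} holds for all faithful modules that have no faithful proper submodule or proper quotient. (For modules over rings, this notion of minimality is studied in \cite{Bergman}.) Moreover, under this hypothesis, the proof of statement~(1) works over any field for any subgroup of $\GL(V)$ without nontrivial normal unipotent subgroups, since the conclusion of Lemma~\ref{kernels} is then immediate.
\end{remark}

\end{document}
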